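\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Zh}{\widehat{\mathbf Z}}
\newcommand{\OI}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Products of abelian subgroups]
{Profinite powers and products of abelian subgroups in braid groups
and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask whether a product $H_1H_2\cdots H_k$ of abelian subgroups of a
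mapping class group is closed in the profinite topology. We prove that
it always is for braid groups, and for the mapping class groups of
punctured spheres and of the closed surface of genus two. The proof
applies Laurent's finiteness theorem for unit equations to the
eigenvalues of the Lawrence--Krammer representation. For surfaces of
every genus, and for automorphism groups of free groups, we prove the
same statement when the factors are generated by multitwists.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group. A subset $X\subset\Gamma$ is {\em separable}
if it is closed in the profinite topology, that is, if each
$g\notin X$ stays outside the image of $X$ in some finite quotient of
$\Gamma$. For a product of cyclic subgroups
$X=\gen{g_1}\cdots\gen{g_k}$ this is a local-global principle: the
equation
\begin{equation}\label{main-eq}
g_1^{x_1}g_2^{x_2}\cdots g_k^{x_k}=g
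\end{equation}
is soluble in integers as soon as it is soluble in every finite
quotient. We are concerned with the following problem.

\begin{question}\label{the-question}
Let $\Gamma$ be a braid group $B_n$, or more generally the mapping
class group $\Mod(S)$ of an orientable surface of finite type. Is every
product $H_1\cdots H_k$ of abelian subgroups separable in $\Gamma$?
\end{question}

Some restriction on the factors is needed, since for $n\geq4$ the group
$B_n$ has finitely generated subgroups which are not separable
\cite{DM}.

Ribes and Zalesskii \cite{RZ} proved that products of finitely
generated subgroups of a free group $F$ are separable, as Pin and
Reutenauer had conjectured. The same holds in $F\times\Z$ \cite{Y},
hence in $B_3$, and in limit groups and Kleinian groups \cite{MM}.
For mapping class groups, Grossman \cite{Gr} proved residual
finiteness, and Leininger and McReynolds \cite{LM} showed that solvable
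subgroups are separable, which gives the case $k=1$ of
Question~\ref{the-question}. Mineh and Spriano \cite{MS} treat products
of stable subgroups, but in a mapping class group their criterion needs
all convex cocompact subgroups to be separable, and it does not apply
to Dehn twists. For $k\geq2$ we know of no earlier answer for any $B_n$
with $n\geq4$.

For braid groups we answer the question completely.

\begin{thm}\label{braid-thm}
Let $\Gamma$ be a group with a subgroup of finite index that embeds in
a braid group. Then the product of any finite number of virtually
solvable subgroups is separable in $\Gamma$.
\end{thm}

The pure mapping class group of a sphere with $n+1$ punctures is a
direct factor of the pure braid group on $n$ strands, so the theorem
applies to all punctured spheres. By the Birman--Hilden theorem it also
applies to the closed surface of genus two (see \cite[Chapter 9]{FM}
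for both facts), and by \cite{DFG} to $\Aut(F_2)$. We deduce
Theorem~\ref{braid-thm} from a linear independence statement for
profinite powers of units, which is proved in section~\ref{sec:units}.

Our second result holds in every genus. Let $\pi$ be a free group $F_n$
with $n\geq2$, or the fundamental group of a closed orientable surface
of genus at least two. Suppose that $\pi$ splits over an infinite
cyclic subgroup $\gen c$, as
$$
\pi=U*_{\gen c}V \qquad\text{or}\qquad
\pi=\gen{U,s\mid scs^{-1}=c'} \;.
$$
The {\em Dehn twist} of the splitting is the automorphism which is the
identity on $U$, and which conjugates $V$ by $c$, respectively sends
$s$ to $sc$. We use the same name for its class in $\Out(\pi)$. In
$\Mod(S)$, a Dehn twist has its usual meaning. In each of these groups,
a {\em multitwist} is a product of powers of pairwise commuting Dehn
twists.

\begin{thm}\label{twist-thm}
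Let $\Gamma$ be $\Aut(F_n)$, $\Out(F_n)$, or $\Mod(S)$ for a connected
orientable surface $S$ of finite type and negative Euler
characteristic. If $g_1,\dots,g_k\in\Gamma$ are multitwists, then
$\gen{g_1}\cdots\gen{g_k}$ is separable in $\Gamma$.
\end{thm}

No condition is placed on how the different multitwists meet. In
particular, the theorem covers any product of twist groups of
multicurves. The corresponding statement for elementary matrices in
$SL_3(\Z)$ is false, as we recall in section~\ref{sec:matrices}. The
proof of Theorem~\ref{twist-thm} uses Dehn filling in the extensions of
$\pi$ studied in section~\ref{sec:towers}. We do not settle
Question~\ref{the-question} for a general surface when the factors have
pseudo-Anosov components.

Both proofs begin in the same way. An element of a profinite group has
a power $g^x$ for each $x\in\Zh$, and by compactness, local solubility
of \eqref{main-eq} gives a solution $x\in\Zh^k$ in the profinite
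completion $\widehat\Gamma$. Let $A\subset\Zh$ be the additive group
generated by $1,x_1,\dots,x_k$. Since $\Z\cap N\Zh=N\Z$, the group
$\Zh/\Z$ is torsion-free, so $\Z$ is a direct summand of $A$. Hence
there are homomorphisms
$$
\varphi:A\to\Z,\qquad \varphi(1)=1 \;,
$$
which we call {\em retractions}. After a preliminary reduction, we show
that $(\varphi(x_1),\dots,\varphi(x_k))$ solves \eqref{main-eq} for
every retraction $\varphi$.

\section{Profinite powers of units}\label{sec:units}

Let $R$ be a finitely generated integral domain of characteristic zero,
with field of fractions $K$. Let $\Lambda\subset R^\times$ be a
finitely generated subgroup in which $1$ is the only element algebraic
over $\Q$. Then $\Lambda$ is free abelian, and we fix a basis
$\lambda_1,\dots,\lambda_r$. The completion $\widehat\Lambda$ consists
of the products $\prod\lambda_l^{x_l}$ with $x_l\in\Zh$, and such a
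product has a value in every finite quotient ring of $R$.

\begin{prop}\label{independence}
Let $w_1,\dots,w_m\in\widehat\Lambda$ be distinct modulo $\Lambda$, and
let $a_1,\dots,a_m\in R$. If $\sum a_iw_i=0$ in every finite quotient
ring of $R$, then all the $a_i$ are zero.
\end{prop}

This is a relative of Skolem's conjecture on exponential equations. The
rank one case of that conjecture is proved in \cite{BBL} for number
fields and in \cite{HSW} for function fields, and \cite{PV} treats an
analogue for abelian varieties. The use of logarithmic derivatives
below is classical; compare \cite{Ax}.

We need the following theorem of Laurent \cite{La}; see also
\cite[Theorem 1.1]{ESS}. If $\Delta\subset\overline K^\times$ is a
subgroup of finite rank and the $a_i\in K$ are nonzero, then up to
proportionality the equation $\sum a_iX_i=0$ has only finitely many
solutions in $\Delta$ for which no proper nonempty subsum vanishes. We
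take for $\Delta$ the group of all elements having a positive power in
$\Lambda$. It contains every root of unity.

\begin{proof}
Suppose the statement is false. After discarding terms, $m\geq1$ and
all the $a_i$ are nonzero. For $b\neq0$, a finite quotient of $R[1/b]$
is also a quotient of $R$. We may therefore invert an element and
assume that $R$ is \'etale over a polynomial ring $\Z[s_1,\dots,s_d]$.

Let $\mm$ be a maximal ideal of $R$, whose residue field has $q$
elements and characteristic $p$. The completion of $R$ at $\mm$ is
$$
\OI=W[[s_1-c_1,\dots,s_d-c_d]] \;,
$$
where $W$ is the ring of Witt vectors of $R/\mm$ and $c_j\in W$. Its
unit group is the product of $\mu_{q-1}$ and a pro-$p$ group. The
inclusion of $\Lambda$ extends to a continuous homomorphism
$\widehat\Lambda\to\OI^\times$, and $\sum a_iw_i=0$ in $\OI$.

Let $\kappa$ and $\Omega$ be the fields of fractions of $W$ and $\OI$,
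and let $E=\kappa K\subset\Omega$. The derivations
$\partial_j=\partial/\partial s_j$ of $\Omega$ have $\kappa$ as their
common field of constants. They preserve $E$, which is a finite
extension of $\kappa(s_1,\dots,s_d)$. For $w=\prod\lambda_l^{x_l}$ we
have by continuity
\begin{equation}\label{dlog}
\frac{\partial_jw}{w}=\sum_{l=1}^r x_{l,p}
\frac{\partial_j\lambda_l}{\lambda_l}\in E \;,
\end{equation}
where $x_{l,p}$ is the component of $x_l$ in $\Z_p$.

Elements of $\Omega^\times$ which have logarithmic derivatives in $E$,
and are distinct modulo $E^\times$, are linearly independent over $E$.
Indeed, on differentiating a shortest relation we find that all its
terms have the same logarithmic derivatives, so that their ratios lie
in $\kappa$. It follows that in $\sum a_iw_i$ the subsum over each class
modulo $E^\times$ vanishes. Within one class, choose a minimal nonempty
vanishing subsum, with index set $I$. Then $|I|\geq2$.

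Let $i,i'\in I$, write $w_i/w_{i'}=\prod\lambda_l^{x_l}$, and let
$f\in E^\times$ be its image. By \eqref{dlog},
$df/f=\sum x_{l,p}\,d\lambda_l/\lambda_l$ as differentials of
$E/\kappa$. Taking residues along the prime divisors $D$ of a normal
projective model of $E/\kappa$ gives
$$
\sum_{l=1}^r x_{l,p}\ord_D(\lambda_l)=\ord_D(f)\in\Z \;.
$$
An element of $\Lambda$ with zero divisor is killed by every
$\partial_j$, so it is algebraic over $\Q$ and equals $1$. Thus the
integer matrix $(\ord_D\lambda_l)$ has rank $r$, and all the $x_{l,p}$
are rational. Some positive power of $w_i/w_{i'}$ is therefore an
element of $\Lambda$ times an element of $\widehat\Lambda$ with trivial
$p$-component. The latter maps into $\mu_{q-1}$. Hence a positive power
of $f$ lies in $\Lambda$.

Now embed the field generated by these ratios into $\overline K$ over
$K$. The ratios give a solution of $\sum_{i\in I}a_iX_i=0$ in $\Delta$
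without vanishing proper subsums. By Laurent's theorem they belong to a
finite subset of $\Delta$ which does not depend on $\mm$. So there are
an integer $N\geq1$ and a finite set $\Phi\subset\Lambda$ such that, for
every $\mm$, some element of
$$
\Sigma=\{(w_i/w_{i'})^N\lambda^{-1}: i\neq i',\ \lambda\in\Phi\}
\subset\widehat\Lambda
$$
has the value $1$ in $R/\mm$. Note that $1\notin\Sigma$, because
$\widehat\Lambda/\Lambda$ is torsion-free. We reach a contradiction by
finding a maximal ideal at which no element of $\Sigma$ has the
value~$1$.

Consider the subgroup of $\operatorname{Hom}(\Lambda,\Z)$ generated by
the discrete valuations of $\overline\Q K$ which are trivial on
$\overline\Q$. It has finite index, since every $\lambda\neq1$ is
transcendental. Each $\psi$ in it extends to a homomorphism
$\widehat\Lambda\to\Zh$, and for $w\in\Sigma$ the condition $\psi(w)=0$
defines a subgroup of infinite index. We can thus choose $\psi$ in it,
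and then $M\geq1$, so that
$$
\psi(w)\notin M\Zh\qquad\text{for all } w\in\Sigma \;.
$$

Let $\zeta$ be a primitive $M$-th root of unity and
$K'=K(\zeta,\Lambda^{1/M})$. There is an automorphism $\sigma$ of $K'$
over $K(\zeta)$ such that
$$
\sigma(\lambda^{1/M})=\zeta^{\psi(\lambda)}\lambda^{1/M}
\qquad(\lambda\in\Lambda) \;.
$$
Indeed, if $\psi$ is a single valuation with uniformizer $\varpi$, we
expand in Puiseux series and send $\varpi^{1/M}$ to
$\zeta\varpi^{1/M}$. In general we take a product of powers of such
automorphisms.

By the Chebotarev theorem for schemes of finite type over $\Z$
\cite{Se}, $\sigma$ is the Frobenius element of some unramified maximal
ideal $\mm'$ of the integral closure of $R[1/M]$ in $K'$. Put
$\mm=\mm'\cap R$ and $q=|R/\mm|$. Since $\sigma$ fixes $\zeta$, we have
$q\equiv1\bmod M$, and
$$
w^{(q-1)/M}\equiv\zeta^{\psi(w)} \mod \mm'
$$
for all $w\in\Lambda$, hence by continuity for all
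$w\in\widehat\Lambda$. For $w\in\Sigma$ the right side is not $1$, so
$\mm$ is the ideal we wanted.
\end{proof}

\section{Proof of Theorem \ref{braid-thm}}

We use the Lawrence--Krammer representation
$$
\rho:B_n\to GL_{\binom n2}\bigl(\Z[q^{\pm1},t^{\pm1}]\bigr) \;,
$$
normalized as in \cite[Proposition 1]{Bu}. It has the following
properties.
\begin{enumerate}
\item It is faithful (Bigelow \cite{Bi}, Krammer \cite{Kr}).
\item For suitable algebraically independent complex numbers $q,t$ it
preserves a definite Hermitian form (Budney \cite{Bu}).
\item At $q=1$, $t=-1$ its matrices become permutation matrices, as the
formulas for the generators show.
\end{enumerate}
By (2), every $\rho(g)$ is diagonalizable over an algebraic closure of
$\Q(q,t)$.

We claim that an algebraic number $\alpha$ in the group generated by
the eigenvalues of the $\rho(g)$ is a root of unity. These eigenvalues
are units in the integral closure of $\Q[q^{\pm1},t^{\pm1}]$, a ring
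which contains $\overline\Q$. Extend the specialization in (3) to a
homomorphism from this ring to $\C$. It sends each eigenvalue, and
hence $\alpha$, to a root of unity. It is injective on the field
$\overline\Q$, which proves the claim.

We next reduce to cyclic factors. Solvable subgroups of $B_n$ are
finitely generated and virtually abelian \cite{BLM}. Let $\Gamma_0$ be
a normal subgroup of finite index in $\Gamma$ which embeds in $B_n$.
Each virtually solvable subgroup of $\Gamma$ is a finite union of
cosets of a finitely generated abelian subgroup of $\Gamma_0$. We can
move coset representatives to the left by conjugating the factors they
pass. A product of virtually solvable subgroups is then a finite union
of translates of sets
$$
X=\gen{g_1}\cdots\gen{g_k},\qquad g_i\in\Gamma_0 \;.
$$
If $X$ is separable in $B_n$, then it is separable in $\Gamma_0$, and so
in $\Gamma$. Thus we may take $\Gamma=B_n$.

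Let $\Lambda$ be the group generated by the eigenvalues of the
$\rho(g_i)$, and $e$ the order of its torsion subgroup. The same
manipulation replaces each $g_i$ by a conjugate of $g_i^e$. We may
therefore assume that $\Lambda$ is torsion-free. By the claim, $1$ is
then its only algebraic element.

Write $\rho(g_i)=\sum_\lambda\lambda P_{i,\lambda}$, where the
$P_{i,\lambda}$ are the spectral projections. Let $R$ be the ring
generated by $q^{\pm1}$, $t^{\pm1}$, $\Lambda$ and the entries of these
projections. For $y\in\Z^k$,
\begin{equation}\label{expansion}
\rho(g_1^{y_1}\cdots g_k^{y_k})=
\sum_{\lambda_1,\dots,\lambda_k}
\lambda_1^{y_1}\cdots\lambda_k^{y_k}\,
P_{1,\lambda_1}\cdots P_{k,\lambda_k} \;,
\end{equation}
where $\lambda_i$ now runs over the eigenvalues of $\rho(g_i)$.

Let $g$ lie in the closure of $X$, and take $x\in\Zh^k$, the group $A$
and a retraction $\varphi$ as in the introduction. In every finite
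quotient ring of $R$, the right side of \eqref{expansion} at $y=x$
equals $\rho(g)$. The monomials occurring in it lie in the subgroup
$\Lambda\otimes A$ of $\widehat\Lambda$. We collect them according to
their classes modulo $\Lambda$, using representatives
$w_1=1,w_2,\dots,w_m$, and obtain an expression $\sum C_jw_j$ in which
the $C_j$ are matrices over $R$. Proposition~\ref{independence},
applied to each entry, gives
$$
C_1=\rho(g),\qquad C_2=\dots=C_m=0 \;.
$$

The retraction induces a homomorphism
$\varphi:\Lambda\otimes A\to\Lambda$ which is the identity on
$\Lambda$. Hence at $y_i=\varphi(x_i)$ the right side of
\eqref{expansion} is $\sum C_j\varphi(w_j)=\rho(g)$. Since $\rho$ is
faithful, $g\in X$. \qed

\section{Elementary matrices}\label{sec:matrices}

Linearity alone does not give the conclusion of
Theorem~\ref{braid-thm}. Lennox and Wilson \cite{LW} found that
products of subgroups of a polycyclic group need not be separable. Here
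is a simple example of this kind. Let $a=I+E_{12}$, $b=I+E_{23}$ and
$c=I+E_{13}$.

\begin{prop}\label{example}
The set $X=a^2\gen{a^5}\,b^3\gen{b^5}\,\gen a\gen b$ is not separable
in $SL_3(\Z)$.
\end{prop}

\begin{proof}
We have $a^xb^ya^{-x}b^{-y}=c^{xy}$. An equality
$a^xb^ya^{x'}b^{y'}=c$ forces $x'=-x$, $y'=-y$ and $xy=1$. This is
impossible in integers with $x\equiv2\bmod5$, so $c\notin X$. On the
other hand, there is a unit $x\in\Zh$ with $x\equiv2\bmod5$, and then
$y=x^{-1}\equiv3\bmod5$. Hence $c$ lies in the closure of $X$.
\end{proof}

The set $X$ is a translate of a product of four cyclic groups. Their
generators are images of multitwists of $F_3$, since the Nielsen
automorphisms $s\mapsto sc$ are Dehn twists. So
Theorem~\ref{twist-thm} cannot be read off from the action on homology.

\section{Extensions of centralizers}\label{sec:towers}

Let $\pi$ be a free or surface group as in the introduction. It is
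torsion-free, hyperbolic and virtually compact special. We will adjoin
profinite powers to $\pi$ by the construction of Lyndon \cite{Ly} and
of Myasnikov and Remeslennikov \cite{MR}, and compare the result with
$\widehat\pi$. For free pro-$p$ groups, an embedding theorem for such
extensions was proved by Jaikin-Zapirain \cite{J}, by a different
method.

If a group $L$ is hyperbolic relative to a finite family $\PP$ of
subgroups, we call an element {\em loxodromic} if it has infinite order
and is not conjugate into a member of $\PP$. We use the following known
results.

\begin{enumerate}
\item[(a)] If $P,P'\in\PP$ and $P\cap hP'h^{-1}$ is infinite, then $P$
and $P'$ are the same member of the family and $h\in P$ \cite{O1}.

\item[(b)] If $L$ is torsion-free, a loxodromic element lies in a
unique maximal cyclic subgroup $C$, and $L$ is hyperbolic relative to
$\PP\cup\{C\}$ \cite{O2}. If $L$ is finitely generated and $C$ is
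embedded in a finitely generated group $A$, then $L*_CA$ is hyperbolic
relative to $\PP\cup\{A\}$ \cite[Theorem 0.1]{Da}.

\item[(c)] There is a finite subset of $L\setminus\{1\}$ such that, if
normal subgroups $N_P\subset P$ avoid it, then the groups $P/N_P$ embed
in $L/\ncl{N_P:P\in\PP}$, and this quotient is hyperbolic relative to
them. This is the Dehn filling theorem \cite[Theorem 1.1]{O3}; see also
\cite{GM}.

\item[(d)] If $G$ is hyperbolic and virtually compact special, and
$u\in G$, then $G/\ncl{u^N}$ has the same two properties for all
positive multiples $N$ of some positive integer. For $u$ of finite
order this is clear. Otherwise it is Wise's malnormal special quotient
theorem \cite{W,AGM}, applied to the maximal virtually cyclic subgroup
containing $u$.

\item[(e)] Such a group $G$ is conjugacy separable: two non-conjugate
elements remain non-conjugate in some finite quotient \cite{MZ}.
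\end{enumerate}

Fix a finitely generated subgroup $A\subset\Zh$ containing $1$. A
{\em tower} is a group $L=L_m$ built from $L_0=\pi$ by steps
$$
L_i=L_{i-1}*_{\gen{u_i}}A_i \;.
$$
Here $u_i$ is a loxodromic element of $L_{i-1}$ generating a maximal
cyclic subgroup, and $A_i=\{u_i^a:a\in A\}$ is a copy of $A$ with
$u_i^1=u_i$. By (b) and induction, $L_i$ is torsion-free and hyperbolic
relative to $A_1,\dots,A_i$. The word loxodromic refers to this family.

The identity of $\pi$ extends step by step to a homomorphism
$\iota:L\to\widehat\pi$, and for each retraction $\varphi:A\to\Z$ to a
homomorphism $\varphi_*:L\to\pi$, by the rules
$$
\iota(u_i^a)=\iota(u_i)^a,\qquad
\varphi_*(u_i^a)=\varphi_*(u_i)^{\varphi(a)} \;.
$$

\begin{prop}\label{conjugacy}
Let $L$ be a tower and $v,w\in L$, with $w$ loxodromic. If $\iota(v)$
and $\iota(w)$ are conjugate in $\widehat\pi$, then $v$ and $w$ are
conjugate in $L$.
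\end{prop}

\begin{proof}
Suppose they are not. Using (b), add to the family $A_1,\dots,A_m$ the
maximal cyclic subgroup $C$ containing $w$. If $v$ is loxodromic for
the enlarged family, add the maximal cyclic subgroup containing $v$ as
well. After conjugating $v$, we may assume that it lies in a member $P$
of the resulting family.

For $N\geq1$ put $A_i(N)=\{u_i^a:a\in A\cap N\Zh\}$. The quotient
$A_i/A_i(N)$ is cyclic of order $N$ and is generated by $u_i$. Since
$\bigcap_NN\Zh=0$, there is an $N_0$ such that (c) applies to the
kernels $A_i(N_i)$ whenever all the $N_i$ are multiples of $N_0$. In
the added cyclic subgroups we take the trivial kernel. Set
$$
G_i=L_i/\ncl{A_1(N_1),\dots,A_i(N_i)} \;.
$$
Then $G_0=\pi$ and $G_i=G_{i-1}/\ncl{u_i^{N_i}}$. By (d) we can choose
the multiples $N_1,N_2,\dots,N_m$, in this order, so that each $G_i$ is
hyperbolic and virtually compact special.

The images $\bar v,\bar w$ in $G_m$ are not conjugate. Indeed, $C$
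embeds in $G_m$ by (c), so $\bar w$ has infinite order. If
$\bar v=h\bar wh^{-1}$, then (a), applied in $G_m$, shows that $P=C$
and $h\in C$. This gives $\bar v=\bar w$ and hence $v=w$, contrary to
our assumption.

By (e) there is a homomorphism $\theta$ from $L$ to a finite group,
factoring through $G_m$, for which $\theta(v)$ and $\theta(w)$ are not
conjugate. As $\theta$ kills $A_i(N_i)$, we have
$\theta(u_i^a)=\theta(u_i)^a$ for all $a\in A$. It follows by induction
on $i$ that $\theta=\hat\theta\circ\iota$, where $\hat\theta$ is the
continuous extension of $\theta|_\pi$ to $\widehat\pi$. So $\iota(v)$
and $\iota(w)$ are not conjugate.
\end{proof}

The group $\Aut(\widehat\pi)$ is profinite, so a Dehn twist $\tau$ has
powers $\tau^x$ for $x\in\Zh$. By continuity, $\tau^x$ is given on $\pi$
by the same formulas as $\tau$, with $c^x$ in place of $c$. We now lift
products of such powers to a tower.

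\begin{prop}\label{lifting}
Let $\tau_1,\dots,\tau_l\in\Aut(\pi)$ be Dehn twists and
$y_1,\dots,y_l\in A$. There are a tower $L$ and a homomorphism
$f:\pi\to L$ such that, on $\pi$,
$$
\iota\circ f=\tau_1^{y_1}\cdots\tau_l^{y_l}
\qquad\text{and}\qquad
\varphi_*\circ f=\tau_1^{\varphi(y_1)}\cdots\tau_l^{\varphi(y_l)}
$$
for every retraction $\varphi$.
\end{prop}

\begin{proof}
For $l=0$ take the identity of $\pi$. Suppose that $L$ and $f$ have
been found for the first $l-1$ twists. Let $\gen c$ be the edge group
of $\tau_l$, and put $y=y_l$. Each $\varphi_*\circ f$ is an
automorphism, so $f(c)\neq1$.

If $f(c)$ is loxodromic, add a step to the tower, using a generator of
the maximal cyclic subgroup containing $f(c)$. In either case we can
then write
$$
f(c)=hu_i^ah^{-1},\qquad h\in L,\quad a\in A \;.
$$
We claim that $a\in\Z$. Applying $\varphi_*$, we see that an
automorphic image of $c$, and hence $c$ itself, is a $\varphi(a)$-th
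power in $\pi$. If $a\notin\Z$, then $\varphi(a)$ takes infinitely many
values as $\varphi$ varies. This is impossible, because $c$ lies in a
unique maximal cyclic subgroup of $\pi$.

Thus $ay\in A$, and we may define $z=hu_i^{ay}h^{-1}$. This element
commutes with $f(c)$ and satisfies
\begin{equation}\label{z}
\iota(z)=\iota(f(c))^{y},\qquad
\varphi_*(z)=\varphi_*(f(c))^{\varphi(y)} \;.
\end{equation}
Let $f'$ agree with $f$ on $U$. In the case of an amalgam put
$f'(v)=zf(v)z^{-1}$ for $v\in V$, and in the other case put
$f'(s)=f(s)z$. Since $z$ commutes with $f(c)$, this defines a
homomorphism $f':\pi\to L$. By \eqref{z}, it has the required
properties for all $l$ twists.
\end{proof}

\section{Proof of Theorem \ref{twist-thm}}

It is enough to treat $\Gamma=\Out(\pi)$, because each group in the
theorem embeds in such a group in a way that takes multitwists to
multitwists. For $\Aut(F_n)$, extend an automorphism to $F_{n+1}$ by
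fixing the new generator, and pass to $\Out(F_{n+1})$. For a surface
without boundary, use the action on its fundamental group
\cite[Chapter 8]{FM}. If there is boundary, first glue a one-holed
torus to each boundary component, which induces an injection of mapping
class groups \cite[Theorem 3.18]{FM}.

Let $g$ lie in the closure of $\gen{g_1}\cdots\gen{g_k}$. Then
\eqref{main-eq} holds in the profinite group $\Out(\widehat\pi)$ for
some $x\in\Zh^k$. Take $A$ and a retraction $\varphi$ as in the
introduction, and let $\gamma\in\Aut(\pi)$ represent $g$.

Each $g_i^{x_i}$ is a product of powers of Dehn twists whose exponents
are integer multiples of $x_i$. Proposition~\ref{lifting} therefore
gives a tower $L$ and a homomorphism $f:\pi\to L$ with two properties.
First, $\iota(f(v))$ is conjugate to $\gamma(v)$ in $\widehat\pi$ for
every $v\in\pi$. Second, the automorphism $\beta=\varphi_*\circ f$
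represents $g_1^{\varphi(x_1)}\cdots g_k^{\varphi(x_k)}$. We will show
that $\alpha=\beta\gamma^{-1}$ is inner.

Let $Y\subset\pi$ consist of $1$ and all conjugates of powers of
$\varphi_*(u_1),\dots,\varphi_*(u_m)$. An element $w\in\pi\setminus Y$
is loxodromic in $L$, since $\varphi_*$ is the identity on $\pi$. By
Proposition~\ref{conjugacy}, $f(\gamma^{-1}(w))$ is conjugate to $w$ in
$L$. Applying $\varphi_*$, we find that
\begin{equation}\label{outside}
\alpha(w)\text{ is conjugate to }w\text{ for all }w\in\pi\setminus Y \;.
\end{equation}

Now let $w\in\pi$ be arbitrary, and let $N$ be a characteristic
subgroup of finite index in $\pi$. The subgroup $H=\gen{w,N}$ is again
a nonabelian free or surface group, so $H_1(H;\Q)$ has dimension at
least two. The set $Y\cap H$ is covered by finitely many
$H$-conjugacy classes of cyclic subgroups, so its image in $H_1(H;\Q)$
lies on finitely many lines. The image of $wN$ is a translate of a
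lattice of full rank. Hence $wN$ contains an element outside $Y$, and
\eqref{outside} shows that $\alpha(w)$ and $w$ are conjugate
modulo $N$.

Every subgroup of finite index contains such an $N$, so by (e) the
elements $\alpha(w)$ and $w$ are conjugate in $\pi$. Grossman \cite{Gr}
proved that an automorphism of $\pi$ which preserves every conjugacy
class is inner. Therefore
$$
g=g_1^{\varphi(x_1)}\cdots g_k^{\varphi(x_k)}
$$
in $\Out(\pi)$, and the product is separable. \qed

The argument used \eqref{main-eq} only in $\Out(\widehat\pi)$. Thus for
$\Out(F_n)$, and for a surface without boundary, the product is already
closed in the congruence topology.

\begin{thebibliography}{AGM}

\bibitem[AGM]{AGM}
Agol, I., Groves, D. and Manning, J. F. An alternate proof of Wise's
malnormal special quotient theorem, Forum Math. Pi 4 (2016), e1.

\bibitem[Ax]{Ax}
Ax, J. On Schanuel's conjectures, Ann. of Math. 93 (1971), 252--268.

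\bibitem[BBL]{BBL}
Bartolome, B., Bilu, Y. and Luca, F. On the exponential local-global
principle, Acta Arith. 159 (2013), 101--111.

\bibitem[Bi]{Bi}
Bigelow, S. Braid groups are linear, J. Amer. Math. Soc. 14 (2001),
471--486.

\bibitem[BLM]{BLM}
Birman, J., Lubotzky, A. and McCarthy, J. Abelian and solvable
subgroups of the mapping class groups, Duke Math. J. 50 (1983),
1107--1120.

\bibitem[Bu]{Bu}
Budney, R. On the image of the Lawrence--Krammer representation,
J. Knot Theory Ramifications 14 (2005), 773--789; arXiv:math/0202246.

\bibitem[Da]{Da}
Dahmani, F. Combination of convergence groups, Geom. Topol. 7 (2003),
933--963.

\bibitem[DM]{DM}
Dasbach, O. and Mangum, B. The automorphism group of a free group is
not subgroup separable, in {\em Knots, braids, and mapping class
groups}, Amer. Math. Soc., 2001, 23--27.

\bibitem[DFG]{DFG}
Dyer, J., Formanek, E. and Grossman, E. On the linearity of
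automorphism groups of free groups, Arch. Math. 38 (1982), 404--409.

\bibitem[ESS]{ESS}
Evertse, J.-H., Schlickewei, H. P. and Schmidt, W. M. Linear equations
in variables which lie in a multiplicative group, Ann. of Math. 155
(2002), 807--836.

\bibitem[FM]{FM}
Farb, B. and Margalit, D. {\em A primer on mapping class groups}.
Princeton University Press, 2012.

\bibitem[Gr]{Gr}
Grossman, E. On the residual finiteness of certain mapping class
groups, J. London Math. Soc. 9 (1974), 160--164.

\bibitem[GM]{GM}
Groves, D. and Manning, J. F. Dehn filling in relatively hyperbolic
groups, Israel J. Math. 168 (2008), 317--429.

\bibitem[HSW]{HSW}
Huang, H.-L., Schweizer, A. and Wang, J. T.-Y. On the exponential
local-global principle for meromorphic functions and algebraic
functions, arXiv:1404.0764.

\bibitem[J]{J}
Jaikin-Zapirain, A. Free $\Q$-groups are residually torsion-free
nilpotent, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

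\bibitem[Kr]{Kr}
Krammer, D. Braid groups are linear, Ann. of Math. 155 (2002),
131--156.

\bibitem[La]{La}
Laurent, M. \'Equations diophantiennes exponentielles, Invent. Math. 78
(1984), 299--327.

\bibitem[LM]{LM}
Leininger, C. J. and McReynolds, D. B. Separable subgroups of mapping
class groups, Topology Appl. 154 (2007), 1--10.

\bibitem[LW]{LW}
Lennox, J. C. and Wilson, J. S. On products of subgroups in polycyclic
groups, Arch. Math. 33 (1979), 305--309.

\bibitem[Ly]{Ly}
Lyndon, R. C. Groups with parametric exponents, Trans. Amer. Math. Soc.
96 (1960), 518--533.

\bibitem[MM]{MM}
Minasyan, A. and Mineh, L. Quasiconvexity of virtual joins and
separability of products in relatively hyperbolic groups,
arXiv:2207.03362.

\bibitem[MZ]{MZ}
Minasyan, A. and Zalesskii, P. Virtually compact special hyperbolic
groups are conjugacy separable, Comment. Math. Helv. 91 (2016),
609--627.

\bibitem[MS]{MS}
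Mineh, L. and Spriano, D. Separability in Morse local-to-global groups,
arXiv:2308.11603.

\bibitem[MR]{MR}
Myasnikov, A. and Remeslennikov, V. Exponential groups II, Internat. J.
Algebra Comput. 6 (1996), 687--711.

\bibitem[O1]{O1}
Osin, D. Relatively hyperbolic groups: intrinsic geometry, algebraic
properties, and algorithmic problems, Mem. Amer. Math. Soc. 179 (2006),
no. 843.

\bibitem[O2]{O2}
Osin, D. Elementary subgroups of relatively hyperbolic groups and
bounded generation, Internat. J. Algebra Comput. 16 (2006), 99--118.

\bibitem[O3]{O3}
Osin, D. Peripheral fillings of relatively hyperbolic groups, Invent.
Math. 167 (2007), 295--326.

\bibitem[PV]{PV}
Poonen, B. and Voloch, J. F. The Brauer--Manin obstruction for
subvarieties of abelian varieties over function fields, Ann. of Math.
171 (2010), 511--532.

\bibitem[RZ]{RZ}
Ribes, L. and Zalesskii, P. On the profinite topology on a free group,
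Bull. London Math. Soc. 25 (1993), 37--43.

\bibitem[Se]{Se}
Serre, J.-P. Zeta and $L$ functions, in {\em Arithmetical algebraic
geometry}, Harper and Row, 1965, 82--92.

\bibitem[W]{W}
Wise, D. T. {\em The structure of groups with a quasiconvex hierarchy}.
Annals of Mathematics Studies 209, Princeton University Press, 2021.

\bibitem[Y]{Y}
You, S. The product separability of the generalized free product of
cyclic groups, J. London Math. Soc. 56 (1997), 91--103.

\end{thebibliography}
\end{document}
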